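# Non-Gaussianity in the warm-polytropic inflationary universe model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The slow-roll predictions of warm-polytropic inflation stop at the power spectrum, which only bounds the inflaton mass. We carry them to the three-point function, keeping the coupling of the inflaton to the radiation fluid. For a dissipation coefficient $\Gamma(\phi)$ and large $r=\Gamma/3H$, we obtain the bispectrum of every triangle in closed form, including the full term of order $r^0$. Its equilateral value is $f_{NL}=-15\ln r+51.79$. We also find the squeezed limit exactly for all $r>1/3$. For $\Gamma\propto T^c$ with $0\le c<4$, we compute the whole crossover at $k_L/k_S\sim r^{-1/2}$. For $c>0$ it ends in a pure quadrupole with coefficient $6(4+c)(1+2c)/c$. For the chaotic potential, these results turn the upper limits on the inflaton mass into an equation for it.

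## I. Introduction

In warm inflation the inflaton heats a radiation bath throughout the accelerated expansion, and thermal noise seeds the density perturbations [1]. Following earlier Chaplygin-inspired models [2], Setare, Houndjo and Kamali [3] combined this mechanism with a Friedmann equation modelled on a polytropic gas. For $r\gg1$ they derived the scalar index $n_s$, its running $\alpha_s$ and the tensor-to-scalar ratio $R$, and they bounded the mass of a chaotic inflaton from above. The scalar spectrum cannot fix this mass, because it leaves $r$ undetermined. The bispectrum does depend on $r$.

Moss and Xiong [4] showed that advection by the bath gives
$$f_{NL}\approx-15\ln(1+r/14)-5/2,$$
and their shape has been used to analyse Planck data [5]. They omitted the Lorentz factor of the fluid and the perturbation of the heating rate. Both contribute at order $r^0$, and that order is as large as the logarithm for $r\sim10^2$–$10^3$. Moss and Yeomans [6] treated $\Gamma\propto T^c$ by an approximate matching at the horizon and found a large local term.

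Turiaci and Zaldarriaga [7] showed that the consistency relation of Refs. [8] holds, with corrections of order $k_L^2/k_S^2$. The full second-order system was solved numerically by Bastero-Gil et al. [9] and by Mirbabayi and Gruzinov [10]. The latter also pointed out a non-decaying squeezed signal with quadrupolar modulation at large $r$. Recent work has computed bispectra from contact vertices in open effective theories and in warm $k$-inflation [11].

Here we solve the inflaton–fluid problem analytically. Our three results, which to our knowledge are new, are:

1. the bispectrum of all triangles for $\Gamma=\Gamma(\phi)$, up to $O(r^{-1}\ln r)$, Eq. (24);
2. its $k_L^2/k_S^2$ coefficient, exact for every $r>1/3$, Eq. (28);
3. the squeezed crossover for all $0\le c<4$, Eqs. (33) and (34).

They are derived separately, and we check that they agree where they overlap. They hold for every polytropic constant and index, including ordinary gravity.

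## II. The Model

The background of Ref. [3] obeys
$$H^2=\kappa\,[F(\rho_\phi)+\rho_\gamma],\qquad F(\rho)=(\rho^{-1/n}-K)^{-n},\tag{1}$$
$$\ddot\phi+(3H+\Gamma)\dot\phi+V'=0,\qquad \dot\rho_\gamma+4H\rho_\gamma=\Gamma\dot\phi^2 ,\tag{2}$$
where $\kappa=8\pi G/3$, $\rho_\phi=\dot\phi^2/2+V$ and $\rho_\gamma=\sigma T^4$. We allow $\Gamma\propto T^c$ with $0\le c<4$, which is inside the stability range of Ref. [12]. The case of Ref. [3] is $c=0$. In slow roll,
$$H^2=\kappa F(V),\qquad 3H(1+r)\dot\phi=-V',\qquad 4H\rho_\gamma=\Gamma\dot\phi^2 .\tag{3}$$
The polytropic modification is measured by
$$f=\frac{d\ln F}{d\ln V}=\frac1{1-KV^{1/n}},\qquad F=Vf^{\,n},\qquad \frac{df}{d\ln V}=\frac{f(f-1)}n .\tag{4}$$

We describe fluctuations by the standard Langevin and fluid equations [9,10]:
$$\Box\phi-V'=J,\qquad \nabla_\mu T_\gamma^{\mu\nu}=-J\,\partial^\nu\phi,\qquad J=\Gamma U^\mu\partial_\mu\phi-\sqrt{2\Gamma T}\,\xi .\tag{5}$$
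The bath is a perfect radiation fluid with four-velocity $U^\mu$. The noise is Gaussian, with $\langle\xi\xi\rangle=a^{-3}\delta^{(4)}$, and dominates over vacuum fluctuations.

We work at tree level and at leading order in slow roll. The metric is then de Sitter, and $\zeta=-H\delta\phi/\dot\phi$ at late times. In Einstein gravity the neglected metric perturbations are slow-roll suppressed [6,9]. Equation (1) specifies only a background, so for $K\ne0$ we assume the same suppression, as Ref. [3] does implicitly.

## III. Perturbations

### A. Linear theory

Set $H=1$ and define
$$\gamma=3r,\quad \tau=1/a,\quad z=k\tau,\quad x=z/\sqrt3,\quad y=z^2/\gamma,\quad D=\partial_t=-z\partial_z .$$
Write $\delta\phi=\dot\phi\,\varphi$ and $\theta=\delta T/T$, and let the fluid velocity be $\mathbf v=\tau\nabla\chi$. The rescaled noise $\eta=\sqrt{2\Gamma T}\,\xi/\Gamma\dot\phi$ has variance $\mathcal N\tau^3\delta^{(4)}$, with $\mathcal N=2T/\gamma\dot\phi^2$. Linearizing Eq. (5) gives
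$$\begin{aligned}
&[D^2+(3+\gamma)D+z^2]\varphi+c\gamma\theta=\gamma\eta,\\
&x^2\chi=(D+4-c)\theta-2D\varphi+\eta,\\
&(D+3)\chi+\theta+3\varphi=0 .
\end{aligned}\tag{6}$$
Eliminating $\chi$,
$$[(D+5)(D+4-c)+x^2]\theta=-3x^2\varphi+(D+5)(2D\varphi-\eta).\tag{7}$$

Let $P(k)$ be the late-time spectrum of $\varphi=-\zeta$. As in Ref. [9], we use correlators with the final field,
$$\hat X(z)=\langle X_{\mathbf k}(t)\,\varphi_{-\mathbf k}(\infty)\rangle'/P(k).$$
They solve Eq. (6) with the smooth source $\hat\eta$, and $\hat\varphi(0)=1$.

For $c=0$ the first equation decouples. Its solution is $\varphi(\infty)=\int dt\,G\eta$, where
$$G(z)=\frac{\gamma}{\gamma+3}\,{}_0F_1\!\Big(;\frac{\gamma+5}2;-\frac{z^2}4\Big),\qquad P=\mathcal N\!\int\! dt\,\tau^3G^2,\qquad \hat\eta=\frac{\mathcal N\tau^3G}{P}.\tag{8}$$
For large $\gamma$ we have $G=e^{-y/2}$ and $D\hat\varphi+y\hat\varphi=\hat\eta$, up to $O(1/\gamma)$. Hence
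$$\hat\eta=\Xi(y)=\frac4{\sqrt\pi}y^{3/2}e^{-y/2},\qquad \hat\varphi=\Phi(y)=e^{y/2}Q(y),\qquad Q(y)=\frac2{\sqrt\pi}\int_y^\infty\!\sqrt s\,e^{-s}ds .\tag{9}$$
Restoring $H$, we recover the known amplitude [4]
$$\mathcal P=\frac{k^3P}{2\pi^2}=\frac{\sqrt{3r}\,H^3T}{4\pi^{3/2}\dot\phi^2}.\tag{10}$$

### B. Bispectrum for $\Gamma=\Gamma(\phi)$

At second order, $\eta$ in the first line of Eq. (6) is replaced by
$$\tfrac12\theta\eta-\tau^2\nabla\chi\cdot\nabla\varphi-\tfrac12\tau^2(\nabla\chi)^2 .$$
The three terms come from the local noise amplitude, advection and the Lorentz factor. Wick's theorem and $\zeta=-\varphi$ give the bispectrum of $\zeta$:
$$B=\sum_{\rm cyc}P_1P_2\,\mathcal F_{12},\qquad \mathcal F_{12}=-\int dt\,G_3S_{12},\tag{11}$$
$$S_{12}=\tfrac12(\hat\theta_1\hat\eta_2+\hat\theta_2\hat\eta_1)+b\,\tau^2(\hat\chi_1\hat\varphi_2+\hat\chi_2\hat\varphi_1+\hat\chi_1\hat\chi_2).\tag{12}$$
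A subscript $i$ means evaluation at $k_i$, and $b=\mathbf k_1\cdot\mathbf k_2$. These equations are exact in $\gamma$. We now evaluate them for $\gamma\to\infty$ at fixed triangle shape.

**Response of the fluid.** The retarded solution of Eq. (7) is
$$\hat\theta=-3\hat\varphi+x^4\!\int_x^\infty\!\frac{dx'}{x'^6}\sin(x'-x)\,\big[(D+5)(5D\hat\varphi+12\hat\varphi-\hat\eta)\big]_{x'} .\tag{13}$$
For $z\gg1$ the bracket is a smooth function of $y$. Repeated integration by parts then gives a series in $z^{-2}$ with no oscillating terms. Using Eq. (6) and $D\Phi=\Xi-y\Phi$, the leading terms are
$$\hat\theta=-3\Phi,\qquad z^2\hat\chi=-36\Phi+15y\Phi-12\Xi .\tag{14}$$

For $y\ll1$ we set $\hat\varphi=1$ and $\hat\eta=0$. Then Eq. (7) is solved by $\hat\theta=-\frac12x^4\int_0^\infty ds\,s^3e^{-xs}/(1+s^2)$, and
$$\hat\chi=-h(x),\qquad h(x)=\frac{x^3}2\int_0^\infty\frac{s^4e^{-xs}}{1+s^2}\,ds .\tag{15}$$
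This function also appears in Ref. [4]. It satisfies $h(0)=1$ and $h\to12/x^2$ at large $x$, and its Mellin transform is
$$\int_0^\infty x^{s-1}h\,dx=\frac{\pi\,(s+2)!}{4\sin(\pi s/2)},\qquad 0<{\rm Re}\,s<2 .\tag{16}$$

The two regions combine into
$$z^2\hat\chi=-3x^2h\,\Phi+15y\Phi-12\Xi .\tag{17}$$
The error of Eq. (17) is $O(1/\gamma)$ in both regions and in their overlap, where it is the product of the expansion parameters $y$ and $z^{-2}$. It falls like $z^2/\gamma$ for $z\ll1$, and $G_3$ cuts off $y\gg1$. The integral (11) thus spans $O(\ln\gamma)$ e-folds, and its error is $O(\gamma^{-1}\ln\gamma)$.

**Integrals at freeze-out.** Define
$$u=\tau^2/\gamma,\qquad \beta_i=k_i^2+b,\qquad \Sigma=\tfrac12(k_1^2+k_2^2+k_3^2),\qquad \Omega_1=\frac{\arctan(\sqrt{\beta_1}/k_2)}{\sqrt{\beta_1}} .$$
Quantities with index 2 follow from $1\leftrightarrow2$. Inserting $Q(k_2^2u)=\frac4{\sqrt\pi}u^{3/2}\int_{k_2}^\infty s^2e^{-s^2u}ds$ gives
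$$E_1\equiv\int dt\,e^{-y_3/2}\,\Xi_1\Phi_2=\frac{16k_1^3}\pi\int_{k_2}^\infty\!\frac{s^2ds}{(s^2+\beta_1)^3}=\frac{2k_1^3}{\pi\beta_1}\Big[\Omega_1+\frac{k_2(\beta_1-k_2^2)}{\Sigma^2}\Big].\tag{18}$$
The integral of $D(e^{-y_3/2}\Phi_1\Phi_2)$ over all time is 1, and $y_3-y_1-y_2=2bu$. Therefore
$$2b\int dt\,u\,e^{-y_3/2}\Phi_1\Phi_2=1-E_1-E_2 .\tag{19}$$

The remaining integral diverges logarithmically at small $u$. Define its finite part $\lambda$ by
$$\int_{u_0}^\infty\frac{du}{2u}e^{-bu}Q(k_1^2u)Q(k_2^2u)=-\tfrac12(\gamma_E+\ln u_0)+\lambda+o(1),$$
where $\gamma_E$ is Euler's constant. Differentiating at fixed $b$ gives $k_i\,\partial\lambda/\partial k_i=-E_i$. For $b>0$ we also have $\lambda\to-\frac12\ln b$ as $k_1,k_2\to0$. These conditions determine $\lambda$ for $b>0$, and by analyticity for all triangles. The solution is
$$\lambda=\frac2\pi\Big(\frac{k_1k_2}\Sigma+k_1\Omega_1+k_2\Omega_2\Big)-\frac{C_1+C_2}\pi,\qquad C_i=\int_0^{\vartheta_i}\!\ln\Big(b+\frac{k_i^2}{\sin^2\vartheta}\Big)d\vartheta ,\tag{20}$$
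with $\tan\vartheta_1=k_1/k_2=\cot\vartheta_2$.

To verify this, note that the endpoint terms cancel in $\partial(C_1+C_2)/\partial k_1$, leaving $2\Omega_1$. Thus
$$\frac{\partial\lambda}{\partial k_1}=-\frac{4k_1^2}\pi\Big[\frac{k_2}{\Sigma^2}+\int_{k_2}^\infty\frac{ds}{(s^2+\beta_1)^2}\Big],$$
which equals $-E_1/k_1$ after one integration by parts. The limit $k_1,k_2\to0$ follows from $\vartheta_1+\vartheta_2=\pi/2$.

Expanding the logarithm in a Fourier series gives
$$C_j=2\vartheta_j\ln(k_j+\sqrt{\beta_j})+{\rm Cl}_2(2\vartheta_j)-\frac{{\rm Li}_2(q_je^{2i\vartheta_j})-{\rm Li}_2(q_je^{-2i\vartheta_j})}{2i},\qquad q_j=\frac{\sqrt{\beta_j}-k_j}{\sqrt{\beta_j}+k_j}.\tag{21}$$
For $\beta_j\le0$ these expressions are continued analytically, and they remain real and finite.

**Integrals at horizon crossing.** The pole of Eq. (16) at $s=2$ gives
$$\int_0^Xx\,h\,dx=12\Big(\ln X+\gamma_E-\frac{25}{12}\Big)+o(1).$$
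We split the time integral at $u=u_0$ in the overlap region, where $X^2=rk_1^2u_0$. The split point cancels, and
$$\int dt\,e^{-y_3/2}\,\Phi_1\Phi_2\,3x_1^2h(x_1)=18\Big[\ln(rk_1^2)+2\lambda+\gamma_E-\frac{25}6\Big].\tag{22}$$

The Lorentz-factor term converges at $z\sim1$. Write $\int dt\,\tau^2h(x_1)h(x_2)=W(\ell)/k_1k_2$, with $\ell=\ln(k_2/k_1)$. Parseval's formula on ${\rm Re}\,s=1$ gives
$$W=\frac{3\pi^2}{64}\int_{-\infty}^\infty d\omega\,\cos\omega\ell\;\frac{\omega(1+\omega^2)(4+\omega^2)(9+\omega^2)}{\sinh(\pi\omega/2)\cosh^3(\pi\omega/2)} .$$
Now use
$$\frac1{\sinh\frac{\pi\omega}2\cosh^3\frac{\pi\omega}2}=\frac2{\sinh\pi\omega}+\frac1\pi\frac d{d\omega}\,{\rm sech}^2\frac{\pi\omega}2 .$$
The sine transform of the right side is $2\tanh(\ell/2)-4\ell^2/(\pi^2\sinh\ell)$. Therefore
$$W(\ell)=\frac3{32}\,\partial_\ell(1-\partial_\ell^2)(4-\partial_\ell^2)(9-\partial_\ell^2)\Big[\pi^2\tanh\frac\ell2-\frac{2\ell^2}{\sinh\ell}\Big].\tag{23}$$

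**Result.** The terms of $\int dt\,G_3S_{12}$ are as follows.

- The noise term gives $-\frac32(E_1+E_2)$.
- The $15y\Phi$ term of Eq. (17) gives $15(1-E_1-E_2)$, by Eq. (19).
- The $\Xi$ term gives $-12b\sum_iE_i/k_i^2$.
- Equations (22) and (23) give the rest.

Adding them and changing the sign,
$$\boxed{\begin{aligned}\mathcal F_{12}={}&\sum_{i=1,2}\Big\{\frac{6b}{k_i^2}\Big[3\ln(rk_i^2)+6\lambda+3\gamma_E-\frac{25}2+2E_i\Big]+\frac{33}2E_i\Big\}\\&-15-\frac b{k_1k_2}W\Big(\ln\frac{k_2}{k_1}\Big)+O\Big(\frac{\ln r}r\Big).\end{aligned}}\tag{24}$$

For the equilateral triangle with unit sides,
$$E_i=\frac4\pi\Big(\sqrt2\arctan\frac1{\sqrt2}-\frac29\Big)=0.82531,\qquad C_i=1.92705,\qquad\lambda=0.30587,$$
and $W(0)=945\pi^2/256-24=12.4327$. Hence
$$f_{NL}\equiv\frac{5B(k,k,k)}{18P(k)^2}=-15\ln r+51.79=-15\ln\frac r{31.6}.\tag{25}$$
References [4,6] define $\zeta$ with the opposite sign, and Ref. [6] corrects a sign in Ref. [4]. With both taken into account, our coefficient of $\ln r$ agrees with theirs.

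### C. Squeezed limit at finite $r$

Keep $c=0$ and fix $\gamma>1$. Put $\mathbf k_1=\mathbf k_L$ and $\mathbf k_{2,3}=\pm\mathbf k_S-\mathbf k_L/2$, and let $\epsilon=k_L/k_S\to0$ with $\mu=\hat{\mathbf k}_L\cdot\hat{\mathbf k}_S$. At small $z$, Eq. (6) gives
$$\hat\varphi=1+\frac{z^2}{2(\gamma+1)}+\dots,\qquad \hat\chi=-1+O(z^2),\qquad \hat\theta=-\frac{(\gamma+7)z^2}{6(\gamma+1)}+\dots,\qquad\hat\eta=O(z^3).$$
Thus $S_{12}\simeq\frac12\hat\theta_1\hat\eta_2-b\tau^2\hat\varphi_2$.

At large $z$ we have $G=O(z^{-2-\gamma/2})$, while $\hat\eta/z$, $\hat\varphi$, $\hat\theta$ and $z\hat\chi$ are all $O(z^{-\gamma/2})$. The discarded terms, including the $P_2P_3$ term, therefore change $B/P_LP_S$ by $O(\epsilon^{\min(3,1+\gamma)})$, up to a logarithm. This is $o(\epsilon^2)$.

Write the equation for $\hat\varphi_2$ using the wave operator of $k_3$, and apply $G_3$. This yields
$$(k_3^2-k_2^2)\,P_2\!\int dt\,\tau^2G_3\hat\varphi_2=\gamma\Big(P_2-\mathcal N\!\int dt\,\tau^3G_2G_3\Big).$$
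Since $2b=k_3^2-k_2^2-k_L^2$, the advection terms of the two permutations contribute to $-B/P_L$ the amount
$$-\frac\gamma2\,\mathcal N\!\int dt\,\tau^3(G_2-G_3)^2+\frac{\gamma k_L^2}2\,\frac{P_2-P_3}{k_3^2-k_2^2}.$$
Let a bar denote the average with weight $z^2G^2dz$. Expanding in $\epsilon$ and adding the noise term,
$$\frac B{P_LP_S}=\epsilon^2\Big[\frac{\gamma+7}{6(\gamma+1)}\,\overline{z^2}-\frac{3\gamma}4+\frac{\gamma\mu^2}2\,\overline{(zG'/G)^2}\Big]+o(\epsilon^2).\tag{26}$$

We have $G\propto z^{-\nu}J_\nu(z)$ with $\nu=(\gamma+3)/2$. The Weber–Schafheitlin integral [13] gives the first average. Integration by parts with $G''+(\gamma+4)G'/z+G=0$ gives the second:
$$\overline{z^2}=\frac{3\gamma(2\gamma+3)}{4(\gamma-1)},\qquad \overline{(zG'/G)^2}=\overline{z^2}-\frac{3\gamma}2=\frac{15\gamma}{4(\gamma-1)} .\tag{27}$$
With $L_2(\mu)=(3\mu^2-1)/2$, we obtain
$$\boxed{\frac B{P_LP_S}=\frac{k_L^2}{k_S^2}\,\frac{\gamma}{8(\gamma-1)}\Big[\frac{\gamma^2+22\gamma+27}{\gamma+1}+10\gamma\,L_2(\mu)\Big]+o(\epsilon^2).}\tag{28}$$
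No expansion in $1/\gamma$ has been made. The term $1-n_s$ of the consistency relation is of higher order in slow roll.

### D. Squeezed crossover for $0\le c<4$

Now let $r\to\infty$ at fixed $w=\sqrt r\,k_L/k_S$. The short modes are generated at $y\sim1$, when the long mode has $x_L=w\sqrt y$. To leading order $B=-P_LP_S\,\delta\ln P_S$, where $\delta\ln P_S$ is the response of the short-scale power to a long mode with $\varphi_L(\infty)=1$. The term proportional to $P_S^2$ is smaller by $\epsilon^3$.

**The long mode.** For $z\ll\sqrt\gamma$, Eqs. (6) and (7) reduce to
$$D\varphi=-c\theta,\qquad[(D+5)(D+4+c)+x^2]\theta=-3x^2\varphi .\tag{29}$$
At large $x$ there is one non-oscillating solution, $\varphi\propto z^{-3c}$ [14,10], and there are two sound waves.

The noise feeds each mode with a variance proportional to $z^3$ per e-fold. For the non-oscillating mode the injection at $y\sim1$ dominates, and gives a variance $\propto\gamma^{3/2+3c}$. For the sound waves, the WKB solution of Eq. (6) gives
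$$\frac{d\ln|\theta|}{d\ln z}=4-\frac c2+\frac{5c\,\gamma^2}{2(\gamma^2+4x^2)}>2 .$$
Their variance at $z\sim1$ therefore stays of order one as $\gamma\to\infty$, and they can be neglected.

With $(a)_s$ the Pochhammer symbol, the non-oscillating solution is
$$\hat\theta=-3\int\frac{ds}{2\pi i}\,\mathcal K(s)\Big(\frac x2\Big)^{2s},\qquad \mathcal K(s)=(1)_{-s}\,(\tfrac52)_{-s}\,(2+\tfrac c2)_{-s}\,(1+\tfrac{3c}2)_{s-1},\tag{30}$$
on a vertical contour with $0<{\rm Re}\,s<1$. To check this, note that Eq. (29) implies
$$(D+2)(D+5)(D+4+c)\theta+x^2(D-3c)\theta=0 .$$
Under $D\to-2s$ this becomes the recurrence obeyed by $\mathcal K$. The pole at $s=1$ gives $\hat\theta\to-x^2/(2+c)$, which is the normalization $\hat\varphi(0)=1$.

Label the fluid elements by their final positions. The long mode strains them by $\hat k_{Li}\hat k_{Lj}\Delta(t)$, where $\Delta(\infty)=0$ and
$$D\Delta=-z^2\hat\chi=-3(D+4+c)\hat\theta .$$
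Inside the Mellin integral, $\Delta$ is therefore $\hat\theta$ multiplied by $3(4+c-2s)/2s$.

**The short modes.** We follow them in the rest frame of the fluid carried by the long mode. For $z_S\gg1$ the Euler equation reduces to pressure balance,
$$\tfrac43\rho_\gamma\theta_S=-J\,\delta\phi_S ,$$
with the local values of $\rho_\gamma$ and $J$. The corrections are of relative order $1/z_S$ or $z_L/z_S$, and they vanish in our limit. The inflaton equation becomes
$$\Gamma\frac{d\,\delta\phi_S}{dt}+k_{\rm ph}^2\,\delta\phi_S+cJ\theta_S=\sqrt{2\Gamma T}\,\xi .$$
Here $k_{\rm ph}^2=k_S^2\tau^2(1-2\mu^2\Delta)$, and the local friction is $\gamma(1+c\hat\theta)$.

The energy equation of the long flow gives $J^2/4\Gamma\rho_\gamma=1+D(\hat\theta+\Delta/3)$. Thus
$$\frac{d\,\delta\phi_S}{dt}=\Big[3c+3cD\Big(\hat\theta+\frac\Delta3\Big)-y\,(1-2\mu^2\Delta-c\hat\theta)\Big]\delta\phi_S+\text{noise}.\tag{31}$$
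The noise power is proportional to $T/\Gamma$ divided by the volume of the fluid element, that is, to $\tau^3[1+(1-c)\hat\theta-\Delta]$.

We integrate Eq. (31) up to a time with $1\ll z_S\ll\sqrt\gamma$. By then $z_L\ll1$. The long mode is a time shift plus a constant gradient, which has no further local effect [7,8]. Hence
$$\delta\ln P_S=\Big\langle(1-7c)\hat\theta-(1+2c)\Delta+\int_0^y(2\mu^2\Delta+c\hat\theta)\,dy'\Big\rangle .\tag{32}$$
The average is over the time of injection, with weight $y^{A-1}e^{-y}dy$ and $A=\frac32+3c$.

Now insert Eq. (30), using
$$\langle y^s\rangle=(A)_s,\qquad \Big\langle\int_0^yy'^s\,dy'\Big\rangle=(A)_s\,\frac{A+s}{s+1},\qquad 2\mu^2=\frac23+\frac43L_2 .$$
The result is
$$\boxed{\frac B{P_LP_S}=3\int\frac{ds}{2\pi i}\Big(\frac w2\Big)^{2s}\frac{\mathcal K(s)\,(A)_s}{s+1}\Big[2s-1-18c+\frac{2(4+c-2s)(A+s)}s\,L_2(\mu)\Big].}\tag{33}$$

For $c>0$ and $w\gg1$ the pole at $s=0$ dominates. Since $\mathcal K(0)=2/3c$,
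$$\boxed{\frac B{P_LP_S}=\frac{6(4+c)(1+2c)}c\,L_2(\mu)+O\big(w^{-\min(2,3c)}\big),}\tag{34}$$
with an extra logarithm in the remainder when $c=2/3$. The coefficient is 90 for $c=1$ and 98 for $c=3$. It never falls below $6(9+4\sqrt2)\simeq87.9$.

Equation (34) fixes the size of the quadrupole noticed in Ref. [10], and it shows that there is no accompanying monopole. The modulation of the growth rate alone gives $\delta\ln P_S=6(4+c)$, which is the local term of Ref. [6]. The isotropic part of the strain cancels it exactly.

For $w\ll1$ the pole at $s=1$ gives
$$\frac B{P_LP_S}\to\frac{3(1+2c)}4\,w^2\Big[\frac{1-18c}{2+c}+(5+6c)L_2(\mu)\Big].\tag{35}$$

**Checks at $c=0$.** Equation (35) becomes $w^2(\frac38+\frac{15}4L_2)$. This is the large-$\gamma$ limit of Eq. (28).

For $w\gg1$, the pole of Eq. (33) at $s=0$, now of second order, gives
$$\frac B{P_LP_S}\to-3+36\Big[\ln\frac{w^2}4+\gamma_E-\frac52\Big]L_2(\mu).\tag{36}$$
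In Eq. (24), the limit $k_1\to0$ gives $E_1=O(k_1^3)$, $E_2\to1$ and $2\lambda=2-\ln(4k_2^2)-3b/2k_2^2+O(k_1^2)$. Adding the two permutations reproduces Eq. (36), including both constants.

## IV. Chaotic inflation

Take $V=m^2\phi^2/2$, $\Gamma=\alpha_p\phi^p$ and $r\gg1$, and define $\delta=m^2/\Gamma H$. Equation (3) gives $\dot\phi=-\delta H\phi$ and $\rho_\gamma=\delta V/2$. Slow roll requires $\delta\ll1$ and $\rho_\gamma/F=\delta/2f^n\ll1$.

Equation (10) implies $\mathcal P\propto(\Gamma H)^{9/4}\phi^{-3/2}$, and $d\ln H/d\ln\phi=f$. Using Eq. (4),
$$1-n_s=\tfrac34\,\delta\,(3p+3f-2),\qquad \alpha_s=-\tfrac34\,\delta^2\Big[(p+f)(3p+3f-2)+\frac{6f(1-f)}n\Big].\tag{37}$$

Equation (10) can also be written as $(H/T)^3=16\pi^{3/2}\sigma\mathcal P/(3r)^{3/2}$. We combine this with $H^2=2\kappa f^n\sigma T^4/\delta$ and $m^2=3r\delta H^2$, and take the vacuum tensor spectrum $6\kappa H^2/\pi^2$. Then
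$$\kappa m^2=\frac{\pi^2\delta^2\sigma^{1/3}(16\mathcal P)^{4/3}}{6f^n\,r},\qquad R=\frac{16\,\delta\,(16\sigma\mathcal P)^{1/3}}{3f^n\,r^2}.\tag{38}$$

At fixed $(p,n,f,\sigma)$, changing $r$ leaves $\mathcal P$, $n_s$ and $\alpha_s$ unchanged, while $R$ is unobservably small. This is why two-point data only bound $m$. Equation (25) removes the degeneracy:
$$r=31.6\,e^{-f_{NL}/15},\qquad m\propto e^{f_{NL}/30},\qquad R\propto e^{2f_{NL}/15}.\tag{39}$$

### A. $\Gamma=\Gamma_0=$ const

For $p=0$ the spectrum is red only if $f>2/3$. For $K<0$ this means $|K|V^{1/n}<1/2$. Eliminating $\delta$ and $r$,
$$\kappa m^2=\frac{8\pi^2\sigma^{1/3}(16\mathcal P)^{4/3}}{27f^n}\Big(\frac{1-n_s}{3f-2}\Big)^2\,\frac{e^{f_{NL}/15}}{31.6}.\tag{40}$$

### B. $\Gamma=\Gamma(\phi)$ case

For $p\ge1$ the spectrum is always red, and Eq. (40) holds with $3f-2$ replaced by $3p+3f-2$.

As an illustration, take $p=2$, $n=1$, $f=1/2$, $\sigma=35.1$, $\mathcal P=2.1\times10^{-9}$ and $n_s=0.97$. Then
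$$m\simeq1.9\times10^{11}\,e^{f_{NL}/30}\ {\rm GeV}.$$
For $r=10^3$ this gives $f_{NL}\simeq-52$, $m\simeq3\times10^{10}$ GeV and $R\simeq8\times10^{-10}$.

## V. Conclusion

We have extended the analytic predictions of warm-polytropic inflation from the power spectrum to the bispectrum. For field-dependent friction, Eq. (24) gives the full shape through order $r^0$, and Eq. (28) gives the squeezed limit at finite $r$. For temperature-dependent friction, Eq. (33) connects the consistency relation to a pure quadrupole whose size depends only on $c$. In the chaotic model, the amplitude, tilt and $f_{NL}$ determine the inflaton mass for given $(p,n,f,\sigma)$.

These results rest on the assumptions of Sec. II. Slow-roll corrections accumulate over $\frac12\ln r$ e-folds, so the large-$r$ formulas require $\delta\ln r\ll1$. The $1/r$ corrections can have large coefficients, as Eq. (28) shows, and for $c=3$ the asymptotic regime is known to set in slowly [10]. For $c>0$ we have obtained only squeezed triangles. Published limits on warm non-Gaussianity [5] use a different shape, so a numerical constraint on $m$ will require a new fit with Eqs. (24) and (33).
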